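# The fundamental groups of sextics of weight eight and nine: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Degtyarev's theorem on the fundamental groups of plane sextics of weight eight and nine. A triple line on a cubic surface provides a common equation for the curves with simple singularities. Seven of the ten sets of singularities are shown to have the same group without computing any monodromy, and the other three are treated by hand, in a single calculation. Neither the Torelli theorem, nor discriminant forms, nor a computer is used.

## 1. Introduction

### 1.1. Sextics of large weight

Since Zariski's paper [Z1], the main source of plane sextics with infinite fundamental group has been the curves of *torus type*, that is, those with an equation $p^3+q^2=0$, where $\deg p=2$ and $\deg q=3$. They are graded by their *weight*: a point $\mathbf A_{3k-1}$ contributes $k$, a point $\mathbf E_6$ contributes $2$, and other simple points contribute nothing. The irreducible sextics of weight eight have the sets of singularities

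$$
\begin{gathered}
\mathbf E_6\oplus\mathbf A_5\oplus4\mathbf A_2,\quad
\mathbf E_6\oplus6\mathbf A_2,\quad
2\mathbf A_5\oplus4\mathbf A_2,\\
\mathbf A_5\oplus6\mathbf A_2\oplus\mathbf A_1,\quad
\mathbf A_5\oplus6\mathbf A_2,\quad
8\mathbf A_2\oplus\mathbf A_1,\quad 8\mathbf A_2,
\end{gathered}\tag{1.1}
$$

and those of weight nine have $9\mathbf A_2$, see [D2]. Following [D1], we also assign weight eight to

$$
\mathbf J_{2,3}\oplus3\mathbf A_2,\qquad \mathbf J_{2,0}\oplus4\mathbf A_2,\tag{1.2}
$$

where $\mathbf J_{2,p}$ is the union of an $\mathbf A_{p+3}$ germ and a smooth branch simply tangent to it.

A sextic with one of these ten sets is automatically irreducible. Indeed, two complementary parts would have intersection index $5$, $8$ or $9$. A point $\mathbf A_1$, $\mathbf A_5$ or $\mathbf J_{2,p}$ common to both parts contributes $1$, $3$ or $4$, respectively, so the total is $0,1,3,4$ or $6$.

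### 1.2. Principal results

Write $\{a,b\}_n$ for the relation $aba\cdots=bab\cdots$ with $n$ letters on each side. Let

$$
G_0=\bigl\langle\alpha,\beta,\gamma\bigm|\{\alpha,\beta\}_3,\ \{\beta,\gamma\}_3,\ \{\gamma,\alpha\}_3,\ (\alpha\beta\gamma)^2=1\bigr\rangle .
$$

Let $G_1,G_2,G_3$ be generated by $\alpha,\bar\alpha,\beta,\gamma,\bar\gamma$, subject to the common relations

$$
\{\alpha,\beta\}_3,\quad\{\bar\alpha,\beta\}_3,\quad\{\gamma,\beta\}_3,\quad\{\bar\gamma,\beta\}_3,\quad\beta\gamma\alpha\beta\bar\gamma\bar\alpha=1\tag{1.3}
$$

and the following additional ones:

$$
\begin{aligned}
G_1:\quad&\{\alpha,\gamma\}_3,\quad\{\bar\alpha,\bar\gamma\}_3,\quad\gamma\alpha\bar\gamma=\bar\gamma\bar\alpha\gamma,\quad[\gamma,\bar\gamma]=1;\\
G_2:\quad&\bar\alpha\gamma\alpha=\alpha\bar\gamma\bar\alpha=\gamma\alpha\bar\gamma=\bar\gamma\bar\alpha\gamma;\\
G_3:\quad&\{\alpha,\bar\gamma\}_3,\quad\{\bar\alpha,\gamma\}_3,\quad\{\gamma,\bar\gamma\}_3,\quad
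\bar\gamma^{-1}\alpha\bar\gamma=\gamma^{-1}\bar\alpha\gamma,\quad[\beta,\alpha^{-1}\gamma^{-1}\bar\gamma\bar\alpha]=1.
\end{aligned}
$$

We reprove the two principal theorems of [D1], with the presentations given there.

**Theorem 1.2.1** (Degtyarev). *Let $B$ be a plane sextic whose set of singularities $\Sigma$ is in (1.1) or (1.2). Then $\pi_1(\mathbb P^2\smallsetminus B)$ is isomorphic to*

- *$G_2$, if $\Sigma=\mathbf E_6\oplus\mathbf A_5\oplus4\mathbf A_2$;*
- *$G_1$, if $\Sigma=\mathbf A_5\oplus6\mathbf A_2\oplus\mathbf A_1$;*
- *$G_0$, in the seven other cases.*

**Theorem 1.2.2.** *For a plane sextic $B$ with the set of singularities $9\mathbf A_2$, one has $\pi_1(\mathbb P^2\smallsetminus B)\cong G_3$.*

Both are proved in Section 4.6.

### 1.3. Earlier work

Other presentations of the group of the nine cuspidal sextic are due to Zariski [Z2] and Cogolludo [Co]. The set $\mathbf J_{2,3}\oplus3\mathbf A_2$ was treated by Oka and Pho [OP]. Sextics with a triple point can also be studied by means of dessins d'enfants [D4], and the known groups are surveyed in [AD].

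From [D1] we borrow the plan of representing $B$ as a double covering of a four cuspidal trigonal curve, as well as the choice of generators. The two long steps of that proof are replaced.

First, the covering involution is constructed in [D1] on the homology of a $K3$-surface, using the lattice classification of [D2] and Nikulin's theory. It is then realized by the Torelli theorem. Here it is read off from an equation of $B$, which comes from a single torus structure. The $K3$-surface enters only through its intersection form and the Riemann–Roch theorem.

Second, the monodromy is found in [D1] case by case, using two real structures, computer algebra and plots. Here one pencil argument covers five of the sets, and the three exceptional sets are computed together from the signs of a few real functions.

Several ingredients are known, and we include their proofs for completeness. Lemma 2.2.1 is a special case of results of [D2] (see also [To]), and its count modulo $3$ follows Barth [Ba]. Lemma 2.3.1 can be read off from the classical normal forms of cubic surfaces [BW]. Lemma 3.2.1 is obtained in [D1] from dessins; we use Klein's tetrahedral identity instead. Lemma 4.2.1 adapts a familiar argument of Zariski and Nori [No], and Lemma 4.3.1 comes from [D3].

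We rely only on textbook facts: the basic properties of $K3$-surfaces and simple singularities [BHPV], the Zariski–van Kampen theorem, and the invariance of the group under equisingular deformation [Di].

### 1.4. Contents of the paper

In §2 we find the equation of $B$. In §3 we describe the trigonal curve and the sections that occur as ramification loci. The groups are computed in §4.

## 2. The construction

### 2.1. Statement

The discriminant of the polynomial $T^3-xT^2+yT-t^3$ in $T$ is

$$
F(x,t,y)=x^2y^2-4y^3-4x^3t^3+18xyt^3-27t^6 .
$$

**Theorem 2.1.1.** *Let $B$ be a sextic whose set of singularities is in (1.1) or is $9\mathbf A_2$. In suitable homogeneous coordinates $(x:t:z)$, it is given by*
$$
F\bigl(x,t,z^2+s(x,t)\bigr)=0,
$$
*where $s$ is a binary quadratic form.*

In the rest of this section, $B=\{f=0\}$ is as in the theorem.

### 2.2. A torus structure

**Lemma 2.2.1.** *The sextic $B$ is of torus type.*

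*Proof.* Let $X$ be the minimal resolution of the double plane $v^2=f$. It is a $K3$-surface. Denote by $h$ the pull-back of the class of a line. The Dynkin diagrams $\mathbf A_5$ and $\mathbf E_6$ both contain $2\mathbf A_2$, so the exceptional curves include eight mutually disjoint pairs $E_i,E_i'$ with $E_i\cdot E_i'=1$.

These sixteen classes are linearly dependent in $H^2(X;\mathbb F_3)$, which is a nondegenerate space of dimension $22$. Otherwise their orthogonal complement would have dimension $6$, although it contains the eight independent classes $E_i+2E_i'$. Since $\operatorname{Pic}X$ is primitive in $H^2(X;\mathbb Z)$, we obtain a nonzero divisor

$$
R=\sum(a_iE_i+a_i'E_i')\sim3N,\qquad a_i,a_i'\in\{0,1,2\}.
$$

As $3$ divides $R\cdot E_i$, each nonzero pair $(a_i,a_i')$ is $(1,2)$ or $(2,1)$. If there are $k\le8$ such pairs, then $N^2=-2k/3$. This is an integer, so $N^2\ge-4$. Thus $(h-N)^2\ge-2$ and $(h-N)\cdot h=2$, and Riemann–Roch gives an effective divisor $D\sim h-N$.

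The divisor $3D+R\sim3h$ is cut out by $\lambda v+q$, with $\lambda\in\mathbb C$ and $q$ a cubic form. Its direct image in $\mathbb P^2$ is three times a conic, so the norm of $\lambda v+q$ is a cube:
$$
\lambda^2f-q^2=p^3 .
$$
If $\lambda=0$, then $q$ is the cube of a linear form, and all coefficients of $3D+R$ are divisible by $3$. This is false, so $\lambda\ne0$. ∎

### 2.3. A triple line on a cubic surface

**Lemma 2.3.1.** *Let $V\subset\mathbb P^3$ be a cubic surface with isolated singularities. If $V$ has two points $\mathbf A_2$, or a point $\mathbf A_5$, or a point $\mathbf E_6$, then some plane section of $V$ is a triple line.*

*Proof.* Note that $V$ contains no plane.

*Two points $\mathbf A_2$.* Put them at $(1:0:0:0)$ and $(0:1:0:0)$. The equation becomes $z_0z_1l+z_0q_0+z_1q_1+c$, where $l,q_0,q_1,c$ are forms in $z_2,z_3$. Here $l\neq0$, since $V$ is not singular along a line. The tangent cones $z_1l+q_0$ and $z_0l+q_1$ have rank $2$, so $l$ divides $q_0$ and $q_1$. Take the plane $l=0$.

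*A point $\mathbf E_6$.* In affine coordinates centered at this point, the equation is $z_1^2+c(z_1,z_2,z_3)$ with $c$ a cubic form. For the type $\mathbf E_6$, the form $c(0,z_2,z_3)$ is a cube. Take the plane $z_1=0$.

*A point $\mathbf A_5$.* The affine equation is
$$
z_1z_2+az_3^3+(b_1z_1+b_2z_2)z_3^2+q(z_1,z_2)z_3+c(z_1,z_2),
$$
with $q$ quadratic and $c$ cubic. Its critical value as a function of $(z_1,z_2)$ near the origin is
$$
az_3^3-b_1b_2z_3^4+q(b_2,b_1)z_3^5+O(z_3^6).
$$
For the type $\mathbf A_5$, the three displayed coefficients vanish. Say $b_2=0$. Then $b_1\ne0$, since $V$ is not singular along the $z_3$-axis, and hence $q(0,1)=0$. Take the plane $z_1=0$. ∎

### 2.4. Proof of Theorem 2.1.1

Write $f=p^3+q^2$. Up to a constant factor, $f$ is the discriminant in $T$ of the equation of the cubic surface
$$
V=\{T^3+3pT+2q=0\}.
$$
The common zeros of $p$ and $q$ are singular points of $B$, called *inner*. Over any other point of $B$, the cubic in $T$ has a double root and a simple root, and near the double root $V$ is isomorphic to $v^2=f$. Hence $V$ has isolated singularities, and each non-inner singular point of $B$ gives a singular point of $V$ of the same type.

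An inner point where $\{p=0\}$ and $\{q=0\}$ have intersection index $1$ is a cusp, of weight $1$. At any other inner point the index is at least $2$, whereas the weight is at most $2$. By Bézout's theorem, the inner points have total weight at most $6$. The other points therefore have total weight at least $2$, and Lemma 2.3.1 applies. So the equation of $V$ has the form $nQ-t^3$, with $n$ and $t$ linear.

The form $n$ involves $T$, since otherwise the line $n=0$ would be a component of $B$. Adding a linear form to $T$ does not change the discriminant, so we may assume that $n=T$. Changing $Q$, we may also assume that $t$ does not involve $T$. Now
$$
V=\{T^3-xT^2+yT-t^3=0\},\qquad B=\{F(x,t,y)=0\},
$$
where $x,t$ are linear forms and $y$ is a quadratic form on $\mathbb P^2$.

If $x$ and $t$ were multiples of one linear form $l$, then $F$ would be a binary cubic in $y$ and $l^2$, and $B$ would be reducible. So $x,t$ extend to coordinates $(x:t:z)$. Let $O=(0:0:1)$, and suppose that $y(O)=0$. Choose linear coordinates of weights $1$ and $2$ at $O$, so that the linear part of $y$ is a multiple of the second. Then all terms of $F$ have weight at least $6$, and $O$ is a non-simple singular point of $B$. Hence $y(O)\ne0$, and completing the square gives $y=z^2+s(x,t)$. ∎

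## 3. The trigonal curve $\bar B$

### 3.1. The geometric description

Let $S$ be the surface of triples $(x,t,y)$ with $(x,t)\ne(0,0)$, modulo $(x,t,y)\sim(\lambda x,\lambda t,\lambda^2y)$. It is the Hirzebruch surface $\Sigma_2$ without its exceptional section, and it is ruled by $(x:t)$. Its *sections* are the curves $y=s(x,t)$ with $s$ a quadratic form. A *trigonal curve* is a reduced curve in $S$ given by an equation of weighted degree $6$ that involves $y^3$. It has intersection index $6$ with each section.

Let $\bar B=\{F=0\}\subset S$. In the chart $t=1$, its points are the cubics $(T-u)^2(T-u^{-2})$. This gives a bijective parametrization

$$
x=2u+u^{-2},\qquad y=u^2+2u^{-1},\qquad dy=u\,dx\qquad(u\in\mathbb C^*),\tag{3.1}
$$

so the affine part of $\bar B$ is the classical deltoid. It has three cusps, at $u^3=1$, which form the orbit of $(3,3)$ under the symmetries

$$
(x,y)\mapsto(\epsilon x,\epsilon^{-1}y),\qquad\epsilon^3=1.\tag{3.2}
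$$

Since $F(1,t,y)=y^2(1-4y)-4t^3+18yt^3-27t^6$, there is a fourth cusp $P_\infty=(1,0,0)$. At all other points, $\bar B$ is smooth and transversal to the fibers.

### 3.2. Uniqueness

**Lemma 3.2.1.** *Let $C$ be a trigonal curve with four cusps, and let $P$ be one of them. Then some automorphism of $S$, composed of a linear change of $(x,t)$ and a substitution $y\mapsto y+s(x,t)$, takes $(C,P)$ to $(\bar B,P_\infty)$.*

*Proof.* It suffices to show that any two such pairs are equivalent. Bring $C$ to the form $y^3+3g_2y+2g_3=0$. The cusps lie in distinct fibers. Each gives a zero of $g_2^3+g_3^2$ of order $3$, or of order $4$ if it is tangent to the fiber. As the total degree is $12$, we have $g_2^3+g_3^2=\psi^3$, and no fiber contains a triple root. Thus $\psi$ and $g_2$ are coprime quartics.

Let $\omega=e^{2\pi i/3}$. The three factors in $g_3^2=\prod_j(\psi-\omega^jg_2)$ are pairwise coprime, so $\psi-\omega^jg_2=q_j^2$ for some quadratic forms $q_0,q_1,q_2$. With suitable signs,

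$$
\sum\omega^jq_j^2=0,\qquad 3\psi=\sum q_j^2,\qquad -3g_2=\sum\omega^{-j}q_j^2,\qquad g_3=q_0q_1q_2 .
$$

The first identity shows that $(q_0:q_1:q_2)$ maps $\mathbb P^1$ isomorphically onto a fixed conic. The zeros of $\psi$ go to the four points $(1:\pm\omega^2:\pm\omega)$. After changing the signs of two of the $q_j$, which preserves $g_2$ and $g_3$, we may assume that $P$ lies over $(1:\omega^2:\omega)$. Finally, any two parametrizations of a conic by quadratic forms differ by a linear change of $(x,t)$. ∎

### 3.3. The ramification section

Let $B$ and $s$ be as in Theorem 2.1.1, and put $\bar L=\{y=s\}$. The substitution $y=z^2+s$ defines a double covering $\mathbb P^2\smallsetminus O\to S$ ramified along $\bar L$. The preimage of $\bar B$ is $B$, and $O\notin B$.

A cusp of $\bar B$ outside $\bar L$ gives $2\mathbf A_2$. A cusp on $\bar L$ gives $\mathbf A_5$ if the intersection index is $2$, and $\mathbf E_6$ if it is $3$, that is, if $\bar L$ is tangent to the cusp. A smooth point of $\bar B$ where the index is $k\ge2$ gives $\mathbf A_{k-1}$.

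The four cusps alone account for weight $8$. Hence the set of singularities of $B$ determines the *special points* of $\bar L\cap\bar B$, by which we mean those of index greater than $1$.

**Table 1.**

| Singularities of $B$ | Special points (index) |
|---|---|
| $8\mathbf A_2$ | none |
| $8\mathbf A_2\oplus\mathbf A_1$ | smooth point (2) |
| $\mathbf A_5\oplus6\mathbf A_2$ | cusp (2) |
| $\mathbf E_6\oplus6\mathbf A_2$ | cusp (3) |
| $2\mathbf A_5\oplus4\mathbf A_2$ | cusp (2), cusp (2) |
| $\mathbf E_6\oplus\mathbf A_5\oplus4\mathbf A_2$ | cusp (2), cusp (3) |
| $\mathbf A_5\oplus6\mathbf A_2\oplus\mathbf A_1$ | cusp (2), smooth point (2) |
| $9\mathbf A_2$ | smooth point (3) |

**Lemma 3.3.1.** *For each of the last three rows, all sextics are equisingular deformation equivalent.*

*Proof.* In the first two of these rows, use Lemma 3.2.1 to move the cusp of index $2$ to $P_\infty$. Then $s(1,0)=0$, so $\bar L$ is a line in the chart $t=1$, tangent to the deltoid. If it is tangent at a cusp, it is unique up to (3.2).

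A tangent line at a smooth point is determined by the point of tangency. So is an osculating section, which is what the last row requires. In both cases this point runs over an irreducible curve. The absence of further degeneration is a Zariski open condition on it, and so defines a connected set. ∎

### 3.4. Three real sections

Set $t=1$. In (3.1), the intervals $u<0$, $0<u\le1$ and $u\ge1$ give the graphs of real functions $y_1$ on $\mathbb R$ and $y_2,y_3$ on $[3,\infty)$, respectively. We need the following properties.

- $y_1\sim x^2/4$ as $x\to-\infty$, and $y_1\sim-2\sqrt x$ as $x\to+\infty$.
- $y_1<0$ for $x\ge0$, because $F(x,1,0)=-4x^3-27$ does not vanish there.
- $y_1<y_2<y_3$ for $x>3$, because $y_2>0$ and the slope is $u$.
- Over a real $x<3$, the two points of $\bar B$ other than $y_1$ are non-real and conjugate. For $0\le x<3$ *their real part is positive*, because the three roots sum to $x^2/4$.

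Consider the sections

$$
s_*=x,\qquad s_2=\frac{2x+7}4,\qquad s_3=s_2-\frac{(x-5)^2}{28}=\frac{-x^2+24x+24}{28}.\tag{3.3}
$$

The first is the tangent at the cusp $(3,3)$. At $u=\frac12$ we have $x=5$, $y_2=\frac{17}4$, $y_2'=\frac12$ and $y_2''=-\frac1{14}$. So $s_k$, $k=2,3$, is the Taylor polynomial of $y_2$ of degree $k-1$ at $x=5$. Note that $s_k(3)>3$. Together with the intermediate value theorem, this gives the following intersections with $\bar B$.

**Table 2.** Intersection points, with their indices.

| | $x<0$ | $x=3$ | $3<x<5$ | $x=5$ | $x>5$ | $x=\infty$ |
|---|---|---|---|---|---|---|
| $s_*$ | $y_1$ (1) | cusp (3) | | | | $P_\infty$ (2) |
| $s_2$ | $y_1$ (1) | | $y_3$ (1) | $y_2$ (2) | | $P_\infty$ (2) |
| $s_3$ | $y_1$ (1) | | $y_3$ (1) | $y_2$ (3) | $y_1$ (1) | |

A priori the indices are lower bounds. Each row sums to $6$, so they are exact and there are no other intersections. Thus $s_*,s_2,s_3$ represent the last three rows of Table 1, in this order.

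## 4. The fundamental group

### 4.1. Preliminary remarks

Put $\pi=\pi_1(\mathbb P^2\smallsetminus B)$. In the setting of Section 3.3, let $\delta$ be a meridian of $\bar L$, and let
$$
\Pi=\pi_1\bigl(S\smallsetminus(\bar B\cup\bar L)\bigr)/\delta^2 .
$$
Deleting the point $O$ does not affect $\pi$. So the double covering identifies $\pi$ with the kernel of the homomorphism $\Pi\to\mathbb Z_2$ that sends $\delta$ to $1$ and the meridians of $\bar B$ to $0$. Thus

$$
\Pi=\pi\rtimes\langle\delta\rangle,\qquad\Pi/\delta=\pi_1(S\smallsetminus\bar B).\tag{4.1}
$$

### 4.2. Sections that move in a pencil

**Lemma 4.2.1.** *For the first five rows of Table 1, one has $\pi\cong\pi_1(S\smallsetminus\bar B)$.*

*Proof.* By (4.1), it suffices to show that $\delta$ is central. Choose a nonzero quadratic form $m(x,t)$ as follows. If there are two special points, $m$ vanishes on their two fibers. If there is one, $m$ vanishes doubly on its fiber. If there is none, $m$ vanishes doubly on the fiber of a point of $\bar L\smallsetminus\bar B$.

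For small $\lambda$, the section $y=s+\lambda m$ has the same index as $\bar L$ at each special point, and its other intersections with $\bar B$ remain simple. Hence the function

$$
\lambda=(y-s)/m\colon\ U=S\smallsetminus\bigl(\bar B\cup\{m=0\}\bigr)\to\mathbb C
$$

is a trivial fibration over a disk about $0$. It is a submersion whose fibers are punctured spheres, and it is locally trivial outside a finite set $K\not\ni0$.

The fundamental group of $\lambda^{-1}(\mathbb C\smallsetminus(K\cup\{0\}))$ is therefore generated by the group $H$ of a fiber close to $\bar L$, a meridian $\delta$ of $\bar L$ commuting with $H$, and meridians of the fibers over $K$. The latter become trivial in $U\smallsetminus\bar L$. So $\delta$ is central in $\pi_1(U\smallsetminus\bar L)$, and this group maps onto $\Pi$. ∎

### 4.3. Sextics with a non-simple point

**Lemma 4.3.1.** *For the sets (1.2), one also has $\pi\cong\pi_1(S\smallsetminus\bar B)$.*

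*Proof.* Put the $\mathbf J$ point at $(0:0:1)$, with tangent line $t=0$. The equation $f$ of $B$ contains $t^3z^3$, and each of its monomials $x^it^jz^k$ satisfies $i+2j\ge6$, that is, $j\ge k$. So $f$ is a polynomial in $x$, $t$ and $y=tz$, and it defines a trigonal curve $C$. As $B$ is irreducible, $f(x,0,z)$ is a nonzero multiple of $x^6$.

The map $(x:t:z)\mapsto(x,t,tz)$ identifies $\mathbb P^2\smallsetminus B$ and $S\smallsetminus C$ outside the irreducible curves $\{t=0\}$. On either side, adding this curve kills the same meridian, namely the boundary of the disk $x=1$, $z=y=0$, $|t|\ll1$. Hence $\pi\cong\pi_1(S\smallsetminus C)$.

By Lemma 3.2.1, it remains to find four cusps of $C$. The cusps of $B$ lie in the chart $t=1$, so they are cusps of $C$. This settles the case $\mathbf J_{2,0}$. For $\mathbf J_{2,3}$, the two branches of $B$ in the chart $z=1$ are
$$
t=a'x^2+\cdots\quad\text{and}\quad t=ax^2+bx^3+cx^{7/2}+\cdots,
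$$
with $a\ne a'$ and $c\ne0$. Also $a\ne0$, since $f$ contains $x^6$. In the coordinates $(t/x,\,y/x^2)$ on $S$, the second branch becomes $(ax+bx^2+\cdots,\ a+bx+cx^{3/2}+\cdots)$. This is an ordinary cusp, and the first branch does not pass through it. ∎

### 4.4. The braid monodromy

Let now $\bar L$ be one of the sections (3.3). We apply the Zariski–van Kampen theorem to $\bar B\cup\bar L$ in the chart $t=1$ and to the projection $(x,y)\mapsto x$. In each fiber the base point is at $y\gg0$. A *basis* consists of counterclockwise lassos with disjoint tails, ordered so that their product, read from left to right, is the large circle $\rho$. When all punctures are real, the *standard* basis has its tails in the upper half-plane and is ordered from left to right.

We recall the local rules.

1. If the punctures of consecutive generators $\zeta_1,\zeta_2$ merge, along the arc formed by their tails, into a point $\mathbf A_{n-1}$, the relation is $\{\zeta_1,\zeta_2\}_n$. When $x$ passes such a real singular value from left to right along a small lower semicircle, the two punctures turn counterclockwise through $n\pi/2$.

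2. After a counterclockwise half-turn of two or three consecutive real punctures, their new standard generators are
$$
(\zeta_2,\ \zeta_2^{-1}\zeta_1\zeta_2)\qquad\text{or}\qquad(\zeta_3,\ \zeta_3^{-1}\zeta_2\zeta_3,\ *),
$$
where $*$ marks an entry that we do not need. The product $P$ of these generators is preserved, and a full turn replaces each $\zeta_i$ with $P^{-1}\zeta_iP$.

Adding the fiber $t=0$ imposes the relation $\rho^2=1$. Indeed, a meridian of this fiber is the loop $x=Me^{i\theta}$, $y=Mx^2$, where $M\gg0$. Contracting $x$ to $0$ with $y$ fixed turns it into $\rho^2$.

### 4.5. The common relations

The fiber $x=0$ meets $\bar B$ at the vertices of the equilateral triangle $4y^3=-27$, and it meets $\bar L$ at $s(0)\ge0$. Let $\alpha$ and $\gamma$ be the lassos about the upper and the lower vertex, with horizontal tails. Let $\delta$ and $\beta$ be the lassos about $s(0)$ and the negative vertex $y_1(0)$, with tails along the real axis, that of $\beta$ passing below $s(0)$. Then $\rho=\alpha\delta\beta\gamma$.

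By Table 2, all singular fibers are reached along four rays from the origin: the two real half-axes, and the rays through the non-real cusps $x=3\epsilon$, $\epsilon=e^{\pm2\pi i/3}$.

*The negative half-axis.* The non-real punctures stay in their half-planes, while $y_1$ and $s$ merge along a real segment. The relation is $[\beta,\delta]=1$.

*The non-real cusps.* For $0\le r<3$, let $I(r)$ be the segment joining the two non-real points of $\bar B$ over $x=r$. It lies in the half-plane $\operatorname{Re}y>0$ and shrinks to the cusp as $r\to3$. By (3.2), the segment $\epsilon^{-1}I(r)$ joins the two points over $x=\epsilon r$ that merge at $x=3\epsilon$. It misses the third point $\epsilon^{-1}y_1(r)$ of $\bar B$. It also misses $\bar L$. Indeed, each section (3.3) has the form $ax^2+bx+c$ with $a\le0\le b,c$, so
$$
\operatorname{Re}\bigl(\epsilon\,s(\epsilon r)\bigr)=ar^2-\tfrac12(br+c)\le0 .
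$$
Hence the vanishing arcs in the fiber $x=0$ are the segments $\epsilon^{-1}I(0)$, that is, the two sides of the triangle ending at $y_1(0)$. They correspond to the pairs $(\beta,\gamma)$ and $(\alpha,\delta\beta\delta^{-1})$. Since $[\beta,\delta]=1$, the relations are $\{\gamma,\beta\}_3$ and $\{\alpha,\beta\}_3$.

*Passing to $\pi$.* Write $\bar\xi=\delta\xi\delta$ for $\xi\in\Pi$. The group $\langle\alpha,\beta,\gamma,\delta\mid\delta^2=[\beta,\delta]=1\rangle$ is the semidirect product of the free group on $\alpha,\bar\alpha,\beta,\gamma,\bar\gamma$ and $\langle\delta\rangle$. So a presentation of $\pi$ is obtained by writing each further relation of $\Pi$ in these five letters and adding its barred copy.

The relation $\rho^2=1$ becomes $\alpha\beta\bar\gamma\bar\alpha\beta\gamma=1$, and its barred copy is a cyclic permutation of it. Thus the relations found so far are exactly (1.3).

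### 4.6. Proof of Theorems 1.2.1 and 1.2.2

By Lemma 3.3.1, the groups for the last three rows of Table 1 can be computed from the sections (3.3). Only the positive half-axis remains to be considered.

For $0\le x<3$, the non-real punctures stay in their half-planes and $y_1<s$, so the basis keeps the description given in Section 4.5. Move the tail of $\beta$ above all other punctures. Since $[\beta,\delta]=1$, the basis becomes
$$
(\beta_1,\alpha,\delta,\gamma),\qquad\beta_1=\alpha\beta\alpha^{-1}.
$$

**The section $s_*$.** The only singular fiber is $x=3$. Near the cusp, the two branches of $\bar B$ are $y-s_*\approx\pm\,\mathrm{const}\cdot(x-3)^{3/2}$. So, as $x$ goes around $3$, the triple $(\alpha,\delta,\gamma)$ makes three half-turns about its middle puncture. Put $P=\alpha\delta\gamma$. By rule 2, the relations are
$$
\alpha=P^{-1}\gamma P,\qquad\delta=P^{-1}\gamma^{-1}\delta\gamma P .
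$$
The third relation follows from these two, because the product is preserved. They say that $\alpha\delta\gamma\alpha=\gamma\alpha\delta\gamma$ and that this element commutes with $\delta$. Equivalently, $\alpha\bar\gamma\bar\alpha=\gamma\alpha\bar\gamma$, and this element equals its barred copy. Hence $\pi\cong G_2$ for $\mathbf E_6\oplus\mathbf A_5\oplus4\mathbf A_2$.

Setting $\delta=1$ in the presentation of $\Pi$ just obtained gives $\pi_1(S\smallsetminus\bar B)=G_0$. By Lemmas 4.2.1 and 4.3.1, this settles the seven sets with the group $G_0$.

**The sections $s_k$, $k=2,3$.** As $s_k(3)>3$, the puncture of $\delta$ lies to the right of the two punctures that merge at $x=3$. Move the tail of $\gamma$ above it, obtaining the basis $(\beta_1,\alpha,\bar\gamma,\delta)$. Passing $x=3$ turns the pair $(\alpha,\bar\gamma)$ through $3\pi/2$. The first quarter-turn makes the basis standard, and the rest is a half-turn. Rules 1 and 2, applied to the fibers of Table 2 from left to right, now give the following.

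| Singular fiber | Relation | Standard basis to its right |
|---|---|---|
| cusp, $x=3$ | $\{\alpha,\bar\gamma\}_3$ | $(\beta_1,\ \bar\gamma,\ \bar\gamma^{-1}\alpha\bar\gamma,\ \delta)$ |
| crossing with $y_3$ | $[\bar\gamma^{-1}\alpha\bar\gamma,\delta]=1$ | $(\beta_1,\ \bar\gamma,\ \delta,\ *)$ |
| tangency with $y_2$ | $\{\bar\gamma,\delta\}_{2k}$ | $(\beta_1,\ \gamma^{-1}\delta\gamma,\ *,\ *)$ if $k=3$ |
| crossing with $y_1$ (only for $k=3$) | $[\beta_1,\gamma^{-1}\delta\gamma]=1$ | |

In the third row, the pair $(\bar\gamma,\delta)$, whose product is $\delta\gamma$, makes three half-turns. Using $\delta^2=1$ and adding barred copies, we rewrite the first three relations as

$$
\{\alpha,\bar\gamma\}_3,\qquad\{\bar\alpha,\gamma\}_3,\qquad\bar\gamma^{-1}\alpha\bar\gamma=\gamma^{-1}\bar\alpha\gamma,\qquad\{\gamma,\bar\gamma\}_k.\tag{4.2}
$$

Let $k=2$. Then $\gamma$ and $\bar\gamma$ commute, and the third relation in (4.2) is equivalent to $\gamma\alpha\bar\gamma=\bar\gamma\bar\alpha\gamma$. It says that conjugation by $\gamma\bar\gamma^{-1}$, which fixes $\gamma$ and $\bar\gamma$, takes $\alpha$ to $\bar\alpha$. So the first two relations may be replaced by $\{\bar\alpha,\bar\gamma\}_3$ and $\{\alpha,\gamma\}_3$. Hence $\pi\cong G_1$ for $\mathbf A_5\oplus6\mathbf A_2\oplus\mathbf A_1$, which completes the proof of Theorem 1.2.1.

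Let $k=3$. The last relation in the table says that $\beta$ commutes with
$$
\alpha^{-1}\gamma^{-1}\delta\gamma\alpha=\alpha^{-1}\gamma^{-1}\bar\gamma\bar\alpha\,\delta,
$$
that is, $[\beta,\alpha^{-1}\gamma^{-1}\bar\gamma\bar\alpha]=1$. The bar inverts $\alpha^{-1}\gamma^{-1}\bar\gamma\bar\alpha$, so the barred copy adds nothing. Together with (1.3) and (4.2), this is the presentation of $G_3$, and Theorem 1.2.2 follows. ∎
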